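\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\setlist[enumerate,1]{label=\textup{(\roman*)},leftmargin=2.4em}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\spec}{\operatorname{spec}}
\newcommand{\CP}{\operatorname{CP}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
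\newcommand{\NDL}{D^{\mathcal L}}
\newcommand{\MM}{\mathsf{M}}
\newcommand{\cp}{\mathbin{\square}}

\begin{document}

\title{Transmission Regularity Is Not Determined by the\\ Normalized Distance Laplacian Spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the normalized distance Laplacian spectrum does not determine whether a graph is transmission regular. This settles the problem for the last of the four standard distance matrices. More strongly, for this matrix and also for the distance matrix, a Cayley graph can have a cospectral mate with any given number of distinct transmissions, and every transmission distribution occurs, up to an affine change, in a cospectral mate of a transmission regular graph.
\end{abstract}

\noindent\textbf{Keywords:} normalized distance Laplacian; transmission regular graph; cospectral graphs; Cartesian product; blow-up.

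\noindent\textbf{Mathematics Subject Classification (2020):} 05C50; 05C12; 05C76.

\section{Introduction}

Graphs are assumed to be finite, simple, and connected. The order of \(G\) is \(|G|\), the Cartesian product of \(G\) and \(H\) is \(G\cp H\), and \(G^{\square j}\) is the \(j\)-th Cartesian power. The cocktail party graph \(\CP(2k)\), \(k\geq2\), is \(K_{2k}\) with a perfect matching deleted. An \emph{abelian Cayley graph} is a Cayley graph of an abelian group. The symbols \(I\), \(J\), and \(\one\) stand for the identity matrix, the all-ones matrix, and the all-ones vector, and \(\|\cdot\|\) is the operator norm.

Let \(D(G)\) be the distance matrix of \(G\). The \emph{transmission} \(t_G(v)\) of a vertex is the sum of its distances to all vertices, and \(T(G)\) is the diagonal matrix of transmissions. The graph is \emph{transmission regular} if \(t_G\) is constant, as it is for every vertex-transitive graph. Aouchiche and Hansen \cite{AH} introduced the distance Laplacian \(D^L:=T-D\) and the distance signless Laplacian \(D^Q:=T+D\). Reinhart \cite{Reinhart} introduced the \emph{normalized distance Laplacian}
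\[
 \NDL:=I-T^{-1/2}DT^{-1/2}.
\]
For \(\MM\in\{D,D^Q,D^L,\NDL\}\), graphs \(G\) and \(H\) are \emph{\(\MM\)-cospectral} if \(\MM(G)\) and \(\MM(H)\) have the same characteristic polynomial.

Transmission regularity plays the role for these matrices that regularity plays for the adjacency matrix. It is one of the properties whose preservation under cospectrality is surveyed by Hogben and Reinhart \cite[Table~7.2]{HR}. The \(D^Q\)-spectrum determines it: the largest eigenvalue of \(D^Q(G)\) is at least \(2\tr D^Q(G)/|G|\), with equality exactly when \(\one\) is an eigenvector. Wagner \cite[Section~2.5]{Wagner} showed that the \(D^L\)-spectrum does not determine it. Hayat and Khan \cite{HK} recently showed the same for the \(D\)-spectrum, answering a question of Koolen, Hayat and Iqbal; their examples include a pair on \(20\) vertices, a bipartite pair, and pairs of every sufficiently large order.

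For \(\NDL\), Reinhart \cite{Reinhart} determined all cospectral graphs on at most ten vertices and found them to be rare. For the ordinary normalized Laplacian, Butler and Grout \cite{BG} exhibited regular graphs that are cospectral with irregular ones. As far as we know, the distance analogue has remained open.

\begin{problem}\label{prob:main}
Suppose that \(G\) is transmission regular and that \(H\) is \(\NDL\)-cospectral with \(G\). Must \(H\) be transmission regular?
\end{problem}

The answer is negative, even when \(G\) is vertex-transitive.

\begin{theorem}\label{thm:main}
Let \(\MM\in\{\NDL,D\}\) and \(k\geq2\).
\begin{enumerate}
 \item Some abelian Cayley graph is \(\MM\)-cospectral with a graph having exactly \(k\) distinct transmissions.
 \item For any positive integers \(d_1,\ldots,d_k\), some transmission regular graph is \(\MM\)-cospectral with a graph whose vertices fall into \(k\) classes of equal size with transmissions
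 \[
  \alpha+\beta d_1,\ \ldots,\ \alpha+\beta d_k,
 \]
 where \(\alpha\) and \(\beta\) are positive integers.
\end{enumerate}
\end{theorem}

For \(\MM=D\), the existence of a cospectral pair with exactly one transmission regular member is the result of \cite{HK}. What Theorem~\ref{thm:main} adds in that case is control of the symmetry of one graph and of the transmissions of the other.

In both parts the irregular graph is a product \(X\cp F\), where \(X\) is fixed and \(F\) is transmission regular. After division by the order, the nonzero non-Perron distance eigenvalues of transmission regular graphs simply accumulate under Cartesian products; this goes back to Indulal \cite{Indulal}. We can therefore correct a spectrum in stages, multiplying the two graphs by factors whose spectra differ in a prescribed way. The Perron root never needs correcting, since the trace determines it. Cancellation of invariants across products was used in a similar spirit by Piwek \cite{Piwek} for finite groups.

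For the first part, all the eigenvalues to be matched are rational, and Seidel switching \cite{vLS} in a circulant graph supplies them one at a time. For the second part they may be irrational. We obtain them by assembling two blow-ups from the same pieces in different positions, so that the spectra differ only on the vectors that are constant on each cell.

\section{A product criterion for cospectrality}

Put \(\Delta(G):=D(G)/|G|\) and \(\Pi_n:=J_n/n\). From now on \emph{zeros are discarded from all multisets of eigenvalues}. The union of multisets is written \(+\), and \(\{\lambda\}^j\) consists of \(j\) copies of \(\lambda\).

If \(F\) is transmission regular with transmission \(t_F\), let \(a(F):=t_F/|F|\), and let \(\sigma(F)\) be the spectrum of \(\Delta(F)\) on \(\one^\perp\). Since \(\tr\Delta(F)=0\),
\begin{equation}\label{eq:trace}
 \spec\Delta(F)=\{a(F)\}+\sigma(F),\qquad a(F)=-\sum_{\lambda\in\sigma(F)}\lambda .
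\end{equation}

Fix \(\MM\in\{\NDL,D\}\) and a graph \(X\) of order \(n\geq2\). For \(c>0\), define
\[
 M_c:=\Delta(X)+c\,\Pi_n,\qquad W_c:=\frac1nT(X)+cI,\qquad h_c:=\frac1n\tr W_c^{-1},
\]
and
\begin{equation}\label{eq:Pc}
 P_c:=M_cU_c,\qquad\text{where}\quad
 U_c:=\begin{cases}(h_cW_c)^{-1}&\text{if }\MM=\NDL,\\ I&\text{if }\MM=D.\end{cases}
\end{equation}
In either case \(U_c\) is a positive definite diagonal matrix of trace \(n\). All entries of \(P_c\) are positive, so by the Perron--Frobenius theorem its spectral radius \(\rho_c\) is a simple eigenvalue with a positive eigenvector. Define \(\Lambda_c\) by
\[
 \spec P_c=\{\rho_c\}+\Lambda_c.
\]
Note that \(M_c\one=W_c\one\). Hence, when \(\MM=\NDL\), the Perron vector is \(W_c\one\) and
\begin{equation}\label{eq:perron-normalized}
 \rho_c=1/h_c.
\end{equation}

The last assertion of the following lemma is Indulal's formula \cite{Indulal} in our normalization.

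\begin{lemma}\label{lem:product}
Let \(F\) be transmission regular with \(a(F)=c>0\), and let \(H=X\cp F\). Then
\begin{equation}\label{eq:product-transmission}
 t_H(v,w)=|F|\,t_X(v)+n\,t_F,
\end{equation}
that is, \(T(H)/|H|=W_c\otimes I\), and
\begin{equation}\label{eq:product-spectrum}
 \spec\bigl(\Delta(H)(U_c\otimes I)\bigr)=\{\rho_c\}+\Lambda_c+\sigma(F).
\end{equation}
If \(X\) is transmission regular, then so is \(H\), with \(a(H)=a(X)+a(F)\) and \(\sigma(H)=\sigma(X)+\sigma(F)\).
\end{lemma}

\begin{proof}
A distance in \(H\) is the sum of the distances in the two coordinates. This gives \eqref{eq:product-transmission} and
\[
 \Delta(H)=\Delta(X)\otimes\Pi_{|F|}+\Pi_n\otimes\Delta(F).
\]
On \(\R^n\otimes\one\), the matrix \(\Delta(H)(U_c\otimes I)\) acts as \(P_c\). If \(g\perp\one\) and \(\Delta(F)g=\lambda g\), then on \(\R^n\otimes g\) it acts as \(\lambda\Pi_nU_c\), which has rank at most one and trace \(\lambda\). This proves \eqref{eq:product-spectrum}. For the last assertion take \(\MM=D\), so that \(\rho_c=a(X)+c\) and \(\Lambda_c=\sigma(X)\).
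\end{proof}

\begin{definition}\label{def:realizable}
For finite multisets \(\Lambda,\Lambda'\) of reals and \(b\geq0\), write \(\Lambda\sim_b\Lambda'\) if there are transmission regular graphs \(F,F'\) with
\[
 |F|=|F'|,\qquad a(F),a(F')\leq b,\qquad \sigma(F)+\Lambda=\sigma(F')+\Lambda'.
\]
We call \(\Lambda\) \emph{\(b\)-realizable} if \(\Lambda\sim_b\varnothing\), and \emph{Cayley \(b\)-realizable} if, in addition, \(F\) and \(F'\) can be taken to be abelian Cayley graphs.
\end{definition}

Taking products of the witnessing graphs, and cancelling \(\Lambda'\) in the second line, we obtain
\begin{equation}\label{eq:calculus}
\begin{aligned}
 \Lambda_1\sim_b\Lambda_1',\quad \Lambda_2\sim_{b'}\Lambda_2'
 &\quad\Longrightarrow\quad \Lambda_1+\Lambda_2\sim_{b+b'}\Lambda_1'+\Lambda_2',\\
 \Lambda\sim_b\Lambda',\quad \Lambda'\sim_{b'}\Lambda''
 &\quad\Longrightarrow\quad \Lambda\sim_{b+b'}\Lambda''.
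\end{aligned}
\end{equation}
A product of abelian Cayley graphs is an abelian Cayley graph, so Cayley realizability is additive in the same way.

\begin{lemma}\label{lem:switching}
For every rational \(q\) with \(|q|\leq1/4\), there are circulant graphs \(F,F'\) of equal order such that
\[
 \sigma(F')=\sigma(F)+\{q\},\qquad a(F)=\tfrac32+q,\qquad a(F')=\tfrac32.
\]
In particular, \(\{q\}\) is Cayley \(2\)-realizable.
\end{lemma}

\begin{proof}
Choose an even integer \(\ell\geq16\) with \(q\ell\in\Z\), and put \(N:=\ell^2\) and \(e:=(\frac12-q)N\). Then \(e\) is even and \(N/4\leq e\leq3N/4\). In \(\Z_N\), let
\[
 B:=\{\pm i:1\leq i\leq\ell\}\cup\{\pm j\ell:1\leq j<\ell/2\}.
\]
Every nonzero residue lies in \(B\cup(B+B)\), and any \(2\ell\) consecutive residues include an element of \(B\). Since \(|B|\leq3\ell\leq e-2\), we can extend \(B\) to a set \(S=-S\) of size \(e-2\) that avoids \(0\) and \(N/2\).

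In \(\Z_{2N}\), let \(2S:=\{2s:s\in S\}\), let \(O:=\{\pm1,\pm3,\ldots,\pm(e-1)\}\), and let \(O'\) consist of the other \(N-e\) odd residues. Let \(F\) and \(F'\) be the Cayley graphs of \(\Z_{2N}\) with connection sets \(2S\cup O\) and \(2S\cup O'\). Thus \(F'\) arises from \(F\) by Seidel switching on the even residues.

Each nonzero even residue is a sum of at most two elements of \(2S\). Both \(O\) and \(O'\) consist of at least \(N/4\geq2\ell\) consecutive odd residues, so each odd residue lies in \(2S+O\) and in \(2S+O'\). Hence both graphs have diameter two, and for both \(D=2(J-I)-A\), where \(A\) is the adjacency matrix. Their degrees are \(2e-2\) and \(N-2\), which gives the stated values of \(a(F)\) and \(a(F')\).

The characters \(\chi\) of \(\Z_{2N}\) form an eigenbasis for both distance matrices. Write \(\chi(Y):=\sum_{y\in Y}\chi(y)\), and let \(\psi(y):=(-1)^y\). If \(\chi\notin\{1,\psi\}\), then \(\chi\) sums to zero over the odd residues. The eigenvalue of \(D(F')\) at \(\chi\) is therefore
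\[
 -2-\chi(2S)-\chi(O')=-2-(\chi\psi)(2S)-(\chi\psi)(O),
\]
which is the eigenvalue of \(D(F)\) at \(\chi\psi\). At \(\psi\), the eigenvalue of \(D(F)\) is \(-2-(e-2)+e=0\), and that of \(D(F')\) is \(-2-(e-2)+(N-e)=2Nq\). Dividing by \(2N\) completes the proof.
\end{proof}

The order and the value of \(a\) can also be adjusted freely.

\begin{lemma}\label{lem:adjust}
The following statements hold.
\begin{enumerate}
 \item For every integer \(n\geq2\), there are abelian Cayley graphs \(F,F'\) with \(\sigma(F')=\sigma(F)\) and \(|F'|=n|F|\).
 \item Every rational number at least \(5/4\) equals \(a(F)\) for some abelian Cayley graph \(F\).
\end{enumerate}
\end{lemma}

\begin{proof}
We have \(D(K_m)=J-I\), and \(D(\CP(2m))\) is \(J-I\) plus the adjacency matrix of a perfect matching. Hence
\begin{equation}\label{eq:KCP}
 \sigma(K_m)=\{-1/m\}^{m-1},\qquad \sigma(\CP(2m))=\{-1/m\}^{m}.
\end{equation}
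Thus \(\CP(2m)^{\square(m-1)}\) and \(K_m^{\square m}\) have the same \(\sigma\). The ratio of their orders is \(2^{m-1}/m\), which equals \(2\) for \(m=4\). So (i) holds with
\[
 F=\CP(2n)^{\square(n-1)}\cp K_4^{\square4(n-1)},\qquad
 F'=K_n^{\square n}\cp\CP(8)^{\square3(n-1)}.
\]
For (ii), write the number as \(\frac32+q+\frac j2\) with \(|q|\leq1/4\) and an integer \(j\geq0\). Multiply the graph \(F\) of Lemma~\ref{lem:switching} by \(j\) copies of \(K_2\), using \(a(K_2)=1/2\).
\end{proof}

Call \(c\) \emph{admissible} if \(c\geq\max_vt_X(v)/n\) and both \(c\) and \(\rho_c\) are rational. In that case \(U_c\) and \(P_c\) are rational matrices.

\begin{lemma}\label{lem:admissible}
The admissible numbers are unbounded. If \(\Delta(X)=\mu\Pi_n+Y\) with \(\mu\geq0\), then, for every admissible \(c\), all members of \(\Lambda_c\) are real and have absolute value at most \(2\|Y\|\).
\end{lemma}

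\begin{proof}
For \(\MM=\NDL\), every large rational \(c\) is admissible by \eqref{eq:perron-normalized}. For \(\MM=D\), take a rational \(\rho>\|\Delta(X)\|\) and set
\[
 x:=(\rho I-\Delta(X))^{-1}\one=\sum_{i\geq0}\rho^{-i-1}\Delta(X)^i\one,
 \qquad c:=\frac{n}{\one^\top x}.
\]
The vector \(x\) is positive and rational, and \(M_cx=\Delta(X)x+\one=\rho x\). Thus \(c\) is rational and \(\rho_c=\rho\). Moreover, \(c\to\infty\) as \(\rho\to\infty\).

For admissible \(c\), the diagonal entries of \(W_c\) lie in \([c,2c]\), so \(\|U_c\|\leq2\). The matrix \(P_c\) is similar to \(U_c^{1/2}M_cU_c^{1/2}\), which is the sum of \(U_c^{1/2}YU_c^{1/2}\) and a positive semidefinite matrix of rank one. By interlacing, all its eigenvalues except the largest lie in \([-2\|Y\|,2\|Y\|]\).
\end{proof}

The multiset \(\Lambda_c\) depends on \(c=a(F)\), while the factors that realize \(\Lambda_c\) contribute to \(a(F)\). The bound \(b\) in Definition~\ref{def:realizable} removes this circularity.

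\begin{theorem}\label{thm:criterion}
Suppose that there is a number \(b\) such that \(\Lambda_c\) is \(b\)-realizable for every admissible \(c\). Then there are transmission regular graphs \(F\) and \(G\) such that \(X\cp F\) and \(G\) are \(\MM\)-cospectral. If each \(\Lambda_c\) is Cayley \(b\)-realizable, then \(F\) and \(G\) can be taken to be abelian Cayley graphs.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:adjust}(i) gives \(F_1,F_1'\) with \(\sigma(F_1')=\sigma(F_1)\) and \(|F_1'|=n|F_1|\). By Lemma~\ref{lem:admissible}, there is an admissible \(c\geq a(F_1)+b+5/4\). The hypothesis gives \(F_2,F_2'\) of equal order with \(\sigma(F_2')=\sigma(F_2)+\Lambda_c\) and \(a(F_2)\leq b\). Finally, Lemma~\ref{lem:adjust}(ii) gives \(F_3\) with \(a(F_3)=c-a(F_1)-a(F_2)\). Set
\[
 F:=F_1\cp F_2\cp F_3,\qquad G:=F_1'\cp F_2'\cp F_3,\qquad H:=X\cp F.
\]
The graphs \(F\) and \(G\) are transmission regular, and they are abelian Cayley graphs if \(F_2\) and \(F_2'\) are. By construction,
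\[
 a(F)=c,\qquad |G|=|H|,\qquad \sigma(G)=\Lambda_c+\sigma(F).
\]
By \eqref{eq:product-spectrum}, the matrix \(\Delta(H)(U_c\otimes I)\) has spectrum \(\{\rho_c\}+\sigma(G)\). Its diagonal is zero, so comparison with \eqref{eq:trace} yields
\begin{equation}\label{eq:perron-match}
 \rho_c=a(G).
\end{equation}
Thus \(\Delta(H)(U_c\otimes I)\) and \(\Delta(G)\) have the same size and the same nonzero eigenvalues, and hence the same characteristic polynomial.

If \(\MM=D\), this is the assertion. If \(\MM=\NDL\), divide both matrices by \(\rho_c\). By \eqref{eq:perron-normalized}, \eqref{eq:product-transmission}, and \eqref{eq:perron-match}, the results are \(D(H)T(H)^{-1}\) and \(D(G)T(G)^{-1}\). These are similar to \(I-\NDL(H)\) and \(I-\NDL(G)\).
\end{proof}

\section{Cospectral mates of Cayley graphs}

Let \(j\geq1\) and \(m:=16j\), and let \(X_0\) be \(K_m\) with one edge deleted. In this section \(X:=X_0^{\square j}\), so \(n=m^j\). Let \(f\) be the indicator function of the two ends of the deleted edge. For a function \(g\) on \(V(X_0)\), define \(g_i(v):=g(v_i)\) for \(v=(v_1,\ldots,v_j)\in V(X)\), and put \(s:=f_1+\cdots+f_j\). Since \(t_{X_0}=m-1+f\),
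\begin{equation}\label{eq:power-transmission}
 t_X=m^{j-1}\bigl(j(m-1)+s\bigr).
\end{equation}
In particular, \(X\) has exactly \(j+1\) distinct transmissions.

\begin{proposition}\label{prop:rational}
For every admissible \(c\), all members of \(\Lambda_c\) are rational and lie in \([-1/4,1/4]\).
\end{proposition}

\begin{proof}
We have \(D(X_0)=J-I+A_0\), where \(A_0\) is the adjacency matrix of the deleted edge. Hence \(\|\Delta(X_0)-\Pi_m\|\leq2/m\). The matrix \(\Delta(X)\) is the sum of \(j\) Kronecker products, each with one factor \(\Delta(X_0)\) and \(j-1\) factors \(\Pi_m\). Therefore \(\|\Delta(X)-j\Pi_n\|\leq2j/m=1/8\), and Lemma~\ref{lem:admissible} gives the bound.

For a function \(x\) on \(V(X)\), let \(\E x\) be its average, and let \((\E_ix)(y)\) be its average over the vertices \(v\) with \(v_i=y\). Then
\begin{equation}\label{eq:Mc-action}
 (M_cx)(v)=c\,\E x+\sum_{i=1}^j\bigl(\Delta(X_0)\E_ix\bigr)(v_i).
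\end{equation}
So the range of \(P_c\) lies in the span \(\mathcal V\) of the functions of a single coordinate, and it suffices to find the eigenvalues of \(P_c\) on \(\mathcal V\). By \eqref{eq:power-transmission}, \(U_c\) is multiplication by a rational-valued function \(u\) that depends only on \(s\).

Let \(g\) be supported on one of the two level sets of \(f\) and have sum zero. Then \(D(X_0)g=\lambda g\) with \(\lambda\in\{-1,-2\}\). The value \(u(v)\) does not change as \(v_i\) ranges over that level set with the other coordinates fixed. Consequently \(\E(ug_i)=0\), \(\E_{i'}(ug_i)=0\) for \(i'\neq i\), and \(\E_i(ug_i)=\bar u\,g\) for a rational number \(\bar u\). By \eqref{eq:Mc-action},
\[
 P_c\,g_i=\frac{\lambda\bar u}{m}\,g_i .
\]

The space \(\mathcal V\) is spanned by these eigenvectors together with \(\mathcal V_0:=\operatorname{span}\{\one,f_1,\ldots,f_j\}\). If \(x\in\mathcal V_0\), then \(\E_i(ux)\) lies in \(\operatorname{span}\{\one,f\}\). This span is preserved by \(D(X_0)\), since \(D(X_0)f=2\cdot\one\). Hence \(P_c\) preserves \(\mathcal V_0\), and its matrix in the basis \(\one,f_1,\ldots,f_j\) is rational.

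The operator \(P_c\) commutes with permutations of the \(j\) coordinates. For \(2\leq i\leq j\), the vector \(f_1-f_i\) spans the \((-1)\)-eigenspace in \(\mathcal V_0\) of the transposition \((1\,i)\). It is therefore an eigenvector of \(P_c\), necessarily with a rational eigenvalue. These vectors span a complement in \(\mathcal V_0\) of the subspace fixed by all permutations, namely \(\operatorname{span}\{\one,s\}\). That plane is invariant, and it contains the Perron vector \(\lim_{r\to\infty}\rho_c^{-r}P_c^r\one\). On it, \(P_c\) has rational trace and the rational eigenvalue \(\rho_c\), so the remaining eigenvalue is rational too.
\end{proof}

\begin{theorem}\label{thm:cayley}
There are abelian Cayley graphs \(F\) and \(G\) such that \(X_0^{\square j}\cp F\) and \(G\) are \(\MM\)-cospectral.
\end{theorem}

\begin{proof}
The multiset \(\Lambda_c\) has fewer than \(n\) members. By Proposition~\ref{prop:rational}, Lemma~\ref{lem:switching}, and additivity, it is Cayley \(2n\)-realizable for every admissible \(c\). Apply Theorem~\ref{thm:criterion}.
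\end{proof}

By \eqref{eq:product-transmission} and \eqref{eq:power-transmission}, the case \(j=k-1\) is Theorem~\ref{thm:main}(i).

\section{Blow-ups with prescribed eigenvalues}

To match irrational eigenvalues, we first replace the spectrum of a matrix by the spectra of its individual diagonal entries and pairs of off-diagonal entries.

\begin{lemma}\label{lem:blowup}
Let \(x_1,\ldots,x_r\in[1,2]\) be rational, and let \((z_{ij})\) be a symmetric rational \(r\times r\) matrix with \(|z_{ij}|\leq1/(8r^2)\). Then the matrix \(Z:=(z_{ij}x_j)\) satisfies
\begin{equation}\label{eq:entrywise}
 \spec Z\ \sim_{5/4}\ \sum_i\{z_{ii}x_i\}+\sum_{i<j}\bigl\{z_{ij}\sqrt{x_ix_j},\,-z_{ij}\sqrt{x_ix_j}\bigr\}.
\end{equation}
\end{lemma}

\begin{proof}
Let \(\Omega:=\{1,\ldots,r\}^2\), and give \(\omega=(i,j)\) the weight \(x_\omega:=x_i\). Define symmetric \(\Omega\times\Omega\) matrices \(y'\) and \(y''\) by
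\[
 y'_{(i,i),(j,j)}:=z_{ij},\qquad y''_{(i,j),(j,i)}:=z_{ij}\qquad(1\leq i,j\leq r),
\]
all other entries being zero. For \(y\in\{y',y''\}\), put \(\widehat y:=(y_{\omega\omega'}x_{\omega'})\). The two sides of \eqref{eq:entrywise} are \(\spec\widehat{y'}\) and \(\spec\widehat{y''}\). We construct a graph \(\Gamma(y)\) for each choice of \(y\).

Let \(\mathcal C:=\Omega\times\{1,-1\}\) and \(\xi:=2\sum_\omega x_\omega\leq4r^2\). For \(C=(\omega,\varepsilon)\) and \(C'=(\omega',\varepsilon')\) in \(\mathcal C\), set
\begin{equation}\label{eq:densities}
 p_{CC'}:=\frac34-\frac{\xi}{2}\,\varepsilon\varepsilon'y_{\omega\omega'}\in\Bigl[\frac12,1\Bigr].
\end{equation}
Choose a positive multiple \(\ell\) of \(4\) that is a common denominator of all \(x_i\) and of all numbers \eqref{eq:densities} for both choices of \(y\). For each such number \(p\), fix a set \(S_p=-S_p\subseteq\Z_\ell\) of size \(p\ell\) containing \(0\). This is possible because \(\ell\) is even.

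For \(C=(\omega,\varepsilon)\), let the \emph{cell} \(V_C\) be a copy of \(\Z_\ell^{\mathcal C}\times\{1,\ldots,\ell x_\omega\}\). Thus each \(u\in V_C\) has a coordinate \(u_{C'}\in\Z_\ell\) for every \(C'\in\mathcal C\). Let \(V\) be the disjoint union of the cells, and let \(N:=|V|\); then \(|V_C|/N=x_\omega/\xi\). Define a \(0/1\) matrix \(A\) indexed by \(V\) by
\[
 A_{uv}=1\quad\Longleftrightarrow\quad u_{C'}-v_C\in S_{p_{CC'}}
 \qquad(u\in V_C,\ v\in V_{C'}).
\]
This matrix is symmetric with unit diagonal. A row indexed by \(u\in V_C\) has \(p_{CC'}|V_{C'}|\) ones in \(V_{C'}\). The terms involving \(y\) cancel when we sum over \(\varepsilon'\), so every row sum is \(3N/4\).

Let \(\Gamma(y)\) have vertex set \(V\times\{0,1\}\), with \((u,\delta)\) adjacent to \((v,\delta')\) exactly when \(u\neq v\) and \(A_{uv}=1\). It has order \(2N\) and is regular of degree \(3N/2-2>N\). Any two of its vertices therefore have a common neighbor, and
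\[
 D(\Gamma(y))=(2J-A)\otimes J_2+I\otimes(J_2-2I_2).
\]
This matrix acts as \(2(2J-A)\) on \(\R^V\otimes(1,1)^\top\) and as \(-2\) on \(\R^V\otimes(1,-1)^\top\). Hence \(\Gamma(y)\) is transmission regular, with
\begin{equation}\label{eq:Gamma}
 a(\Gamma(y))=\frac54,\qquad
 \sigma(\Gamma(y))=\{-1/N\}^N+\spec\Bigl(-\frac1NA\Big|_{\one^\perp}\Bigr).
\end{equation}

We now decompose \(A\). For \(C,C'\in\mathcal C\) and a nontrivial character \(\chi\) of \(\Z_\ell\), let \(\varphi_{C,C',\chi}\) be the function equal to \(\chi(u_{C'})\) on \(V_C\) and zero elsewhere. These functions and the indicators of the cells are pairwise orthogonal. Their span contains the range of \(A\), because each column of \(A\), restricted to a cell, depends on only one coordinate. Furthermore,
\begin{equation}\label{eq:pieces}
 A\varphi_{C',C,\chi}=\frac{|V_{C'}|}{\ell}\,\chi\bigl(S_{p_{CC'}}\bigr)\,\varphi_{C,C',\chi}.
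\end{equation}
Indeed, the left side at \(u\) is \(\sum_{v\in V_{C'}}A_{uv}\chi(v_C)\). If \(u\in V_C\), the sum runs over those \(v\) with \(v_C\in u_{C'}+S_{p_{CC'}}\), which gives the stated value. If \(u\notin V_C\), then \(A_{uv}\) does not depend on \(v_C\), and the sum vanishes.

By \eqref{eq:pieces}, each unordered pair \(\{C,C'\}\) contributes eigenvalues that depend only on the two cell sizes, on \(p_{CC'}\), and on whether \(C=C'\). These data form the same multiset for \(y'\) and \(y''\). To see this, note that \(y'\) and \(y''\) agree on pairs of indices with equal first coordinates. For \(i\neq j\), among the pairs of indices with first coordinates \(i\) and \(j\), each matrix has the entry \(z_{ij}\) at one pair and zero at all the others.

It remains to consider functions \(g\) that are constant on cells. By \eqref{eq:densities},
\[
 \Bigl(-\frac1NAg\Bigr)(\omega,\varepsilon)
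 =-\frac{3}{4N}\,\one^\top g
 +\frac{\varepsilon}{2}\sum_{\omega'}y_{\omega\omega'}x_{\omega'}\bigl(g(\omega',1)-g(\omega',-1)\bigr).
\]
Thus \(-A/N\) annihilates those \(g\perp\one\) that are even in \(\varepsilon\), and it acts as \(\widehat y\) on those that are odd in \(\varepsilon\). Together with \eqref{eq:Gamma}, this gives
\[
 \sigma(\Gamma(y))=\Theta+\spec\widehat y,
\]
with the same multiset \(\Theta\) for both choices of \(y\). The graphs \(F=\Gamma(y'')\) and \(F'=\Gamma(y')\) therefore witness \eqref{eq:entrywise}.
\end{proof}

\begin{lemma}\label{lem:sqrt}
If \(\theta\) is real, \(\theta^2\in\Q\), and \(|\theta|\leq1/200\), then \(\{\theta,-\theta\}\) is \(18\)-realizable.
\end{lemma}

\begin{proof}
By Lagrange's four-square theorem, \(\theta^2=q_1^2+q_2^2+q_3^2+q_4^2\) with rational \(q_i\). Apply Lemma~\ref{lem:blowup} with \(r=5\), all \(x_i=1\), and the symmetric matrix whose first row is \((0,q_1,q_2,q_3,q_4)\) and whose lower right \(4\times4\) block is zero. We obtain
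\[
 \{\theta,-\theta\}\sim_{5/4}\sum_{i=1}^4\{q_i,-q_i\}.
\]
The right side is \(16\)-realizable by Lemma~\ref{lem:switching}, and \eqref{eq:calculus} finishes the proof.
\end{proof}

\begin{theorem}\label{thm:realization}
Let \(Z\) be an operator on an \(r\)-dimensional rational vector space that is self-adjoint for a positive definite rational inner product. If all eigenvalues of \(Z\) have absolute value at most \(1/(200r^2)\), then \(\spec Z\) is \(9r^2\)-realizable.
\end{theorem}

\begin{proof}
Choose an orthogonal basis over \(\Q\), and rescale it by rational numbers so that the squared lengths \(x_1,\ldots,x_r\) lie in \([1,2]\). Self-adjointness says that \(Z=(z_{ij}x_j)\) in this basis, with \((z_{ij})\) symmetric and rational. The symmetric matrix \((z_{ij}\sqrt{x_ix_j})\) is similar to \(Z\), so
\[
 |z_{ij}|\leq|z_{ij}|\sqrt{x_ix_j}\leq\frac1{200r^2}.
\]
Lemma~\ref{lem:blowup} therefore applies. On the right side of \eqref{eq:entrywise}, each singleton is \(2\)-realizable by Lemma~\ref{lem:switching}, and each pair is \(18\)-realizable by Lemma~\ref{lem:sqrt}. The result follows from \eqref{eq:calculus}, since \(\frac54+2r+18\binom r2\leq9r^2\).
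\end{proof}

\section{Arbitrary transmission distributions}

Fix \(k\geq2\) and positive integers \(d_1,\ldots,d_k\), and put \(d:=\max\{2,d_1,\ldots,d_k\}\). Let \(m\geq400dk\) be a common multiple of the \(d_i\). Take disjoint sets \(V_1,\ldots,V_k\) of size \(m\), and divide \(V_i\) into parts of size \(d_i\). In this section \(X\) is the complete multipartite graph with all these parts, so \(n=km\). Let \(B\) be the \(0/1\) matrix with \(B_{uv}=1\) exactly when \(u\) and \(v\) lie in the same part. Then
\begin{equation}\label{eq:multipartite}
 D(X)=J+B-2I,\qquad t_X(v)=n-2+d_i\quad(v\in V_i).
\end{equation}

\begin{theorem}\label{thm:distribution}
There are transmission regular graphs \(F\) and \(G\) such that \(X\cp F\) and \(G\) are \(\MM\)-cospectral.
\end{theorem}

\begin{proof}
Let \(c\) be admissible. Since \(\|B-2I\|\leq d\), Lemma~\ref{lem:admissible} gives
\begin{equation}\label{eq:small}
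 |\lambda|\leq\frac{2d}{n}\leq\frac1{200k^2}\qquad(\lambda\in\Lambda_c).
\end{equation}
By \eqref{eq:multipartite}, \(U_c\) takes a constant rational value \(u_i\) on \(V_i\). On the vectors that are supported on \(V_i\) and have sum zero, \(P_c\) acts as \(u_i(B-2I)/n\). Its eigenvalues there belong to \(\{-2u_i/n,\,(d_i-2)u_i/n\}\) and are rational. By \eqref{eq:small} and Lemma~\ref{lem:switching}, the eigenvalues from these \(k\) subspaces form a \(2n\)-realizable multiset.

The remaining eigenvalues are those of \(P_c\) on the invariant space of vectors that are constant on each \(V_i\). This space contains \(\one\), and hence a Perron vector \(w\). Since \(\rho_c\) is simple and rational, we may take \(w\) to be rational. The operator \(P_c=M_cU_c\) is self-adjoint for the rational inner product \(x^\top U_cy\). It therefore preserves the \((k-1)\)-dimensional rational space
\[
 \{x\in\Q^n:\ x\text{ is constant on each }V_i,\ w^\top U_cx=0\}.
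\]
By \eqref{eq:small} and Theorem~\ref{thm:realization}, the spectrum of \(P_c\) on this space is \(9k^2\)-realizable.

Thus \(\Lambda_c\) is \((2n+9k^2)\)-realizable. This bound does not depend on \(c\), so Theorem~\ref{thm:criterion} applies.
\end{proof}

By \eqref{eq:product-transmission} and \eqref{eq:multipartite}, every vertex in \(V_i\times V(F)\) has transmission \(\alpha+\beta d_i\), where \(\alpha=(n-2)|F|+n\,t_F\) and \(\beta=|F|\). This establishes Theorem~\ref{thm:main}(ii). Combining Theorem~\ref{thm:main} with the results quoted in the introduction gives the full picture for the four matrices.

\begin{corollary}\label{cor:four}
Among \(D\), \(D^Q\), \(D^L\), and \(\NDL\), the matrix \(D^Q\) is the only one whose spectrum determines whether a graph is transmission regular.
\end{corollary}

\begin{remark}\label{rem:size}
The constructions are effective, but the graphs they produce are very large. We do not determine the least order of a counterexample to Problem~\ref{prob:main}. We also do not know whether the transmission regular graph in Theorem~\ref{thm:main}(ii) can always be chosen vertex-transitive. The graphs \(\Gamma(y)\) of Lemma~\ref{lem:blowup} are the only factors of \(G\) that need not be abelian Cayley graphs.
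\end{remark}

\end{document}
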